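# An Elementary Analysis of a Single-Loop Algorithm for Gromov-Wasserstein

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short proof of the guarantees of Li et al. (2023) for the Bregman Alternating Projected Gradient (BAPG) method. Their central result places the fixed points of BAPG within $O(1/\rho)$ of the critical point set of the Gromov-Wasserstein (GW) problem. Its proof combines three error bound theorems. Ours uses none of them: we compare three entries of a matrix and then write a point of a polytope as an average of vertices. This also gives an explicit, dimension-free bound on the infeasibility of the entropic method. Subsequence convergence follows from one telescoping inequality, provided that the asymmetric Bregman error is accumulated over both half-steps. The original statement accumulates it over only one, and we show by a periodic orbit that the correction is necessary.

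## 1 Introduction

The GW distance compares two probability distributions through their internal geometries. In the discrete case, computing it is a nonconvex quadratic program over a transportation polytope. To avoid projecting onto that polytope, Li et al. (2023) introduced BAPG, which enforces the row and column constraints in turn and ties the two iterates together with a Bregman penalty of weight $\rho$. Their theory has two parts. First, fixed points are $O(1/\rho)$-feasible and $O(1/\rho)$-close to the critical point set (their Proposition 3.3). Second, limit points are fixed points when an accumulated asymmetric error is bounded (their Theorem 3.6).

Later work has extended the method. Ma et al. (2023) give an analogous approximation bound for the fused GW problem. Zhang & Uribe (2026) quote the fixed-penalty results and study a variant with an increasing penalty, which they prove to be asymptotically feasible. We know of no proof of the fixed-penalty results shorter than the original one.

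Most of the weight of that proof lies in the approximation bound. It calls on bounded linear regularity (Bauschke, 1996), on the error bound of Luo & Tseng (1992), which must first be extended to infeasible points, and on a projection inequality derived from the dual error bound of Zhang & Luo (2022).

We replace all three by two direct observations. Any row meets any column, so the row and column optimality conditions can be compared at a common entry. This bounds the infeasibility. Moreover, the sum of the two conditions describes a finite union of polytopes, which can be chosen so that the $\ell_1$ infeasibility is *linear* on each. The distance to the critical point set can then be read off the vertices.

Next, we prove subsequence convergence by comparing objective values, with no use of the three-point identity. Here we depart from the printed statement, because the original descent inequality omits one of two asymmetric terms. Lastly, we show that no proof could avoid this departure: the entropic method has a periodic orbit that satisfies the printed hypothesis and violates the conclusion. The approximation bound needs no correction and is proved in full.

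## 2 The Algorithm

In this section, we fix notation and recall the method of Li et al. (2023).

### 2.1 Splitting the GW Problem

Let $D_X\in\mathbb R^{n\times n}$ and $D_Y\in\mathbb R^{m\times m}$ be symmetric, and let $\mu,\nu$ be probability vectors. The linear map $A\pi=D_X\pi D_Y$ is self-adjoint for the trace inner product. The GW problem is
$$
\min_{\pi\in C_1\cap C_2}-\langle \pi,A\pi\rangle,\qquad C_1=\{\pi\ge0:\pi\mathbf 1_m=\mu\},\quad C_2=\{\pi\ge0:\pi^T\mathbf 1_n=\nu\}.\tag{1}
$$
With $\mathcal N$ denoting the normal cone, its critical point set is
$$
\mathcal X=\{z\in C_1\cap C_2:\ Az\in\mathcal N_{C_1}(z)+\mathcal N_{C_2}(z)\}.
$$
This set is nonempty, since the constraints are linear and so any minimizer satisfies the KKT conditions.

A matrix $\pi\in C_1$ maximizes $\langle p,\cdot\rangle$ over $C_1$ exactly when each row of $\pi$ is supported on the largest entries of that row of $p$. The same holds for $C_2$ and columns. Hence
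$$
\begin{aligned}
p\in\mathcal N_{C_1}(\pi)&\iff p_{ij}\ge p_{ij'}\ \text{ for all } j', \text{ whenever }\pi_{ij}>0,\\
q\in\mathcal N_{C_2}(w)&\iff q_{i'j'}\ge q_{ij'}\ \text{ for all } i, \text{ whenever }w_{i'j'}>0.
\end{aligned}\tag{2}
$$

Throughout, $\|\cdot\|$ and $\operatorname{dist}$ refer to the **entrywise $\ell_1$ norm**. It dominates the Euclidean norm, so our approximation bound implies the Euclidean one. We write $\Delta\supset C_1\cup C_2$ for the set of nonnegative matrices of total mass one.

### 2.2 BAPG and Its Fixed Points

Let $h$ be a Legendre function. It is continuously differentiable on $U=\operatorname{int}\operatorname{dom}h$. For $y\in U$ and $\rho>0$, put
$$
D_h(x,y)=h(x)-h(y)-\langle\nabla h(y),x-y\rangle,\qquad F(x,y)=-\langle x,Ay\rangle+\rho D_h(x,y).
$$
BAPG generates iterates in $U$ by
$$
\pi^{k+1}=\arg\min_{\pi\in C_1}F(\pi,w^k),\qquad w^{k+1}=\arg\min_{w\in C_2}F(w,\pi^{k+1}).\tag{3}
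$$
KL-BAPG is the case $h(x)=\sum x_{ij}\log x_{ij}$, with $\mu,\nu>0$. Each of its half-steps replaces $x$ by $x\odot\exp(Ax/\rho)$ and then rescales the rows to $\mu$ or the columns to $\nu$.

The fixed-point set $\mathcal X_{\rm BAPG}$ consists of the pairs $(\pi,w)\in C_1\times C_2$ with $\pi,w\in U$ that satisfy the optimality conditions of (3):
$$
Aw-g\in\mathcal N_{C_1}(\pi),\qquad A\pi+g\in\mathcal N_{C_2}(w),\qquad\text{where } g=\rho\,(\nabla h(\pi)-\nabla h(w)).\tag{4}
$$
For the approximation bound we assume, as the original proof does, that $h$ is strongly convex. We only need that, for some $\sigma>0$,
$$
\langle\nabla h(x)-\nabla h(y),x-y\rangle\ge\sigma\|x-y\|^2\qquad\text{for all }x,y\in\Delta\cap U.\tag{5}
$$
One may take $\sigma=1$ for the entropy, by Pinsker's inequality, and $\sigma=1/(nm)$ for $h(x)=\frac12\sum x_{ij}^2$.

## 3 Theoretical Results

This section states the results, and Appendices A and B contain their complete proofs. Beyond first-order optimality conditions, we use two textbook facts: a sum of polyhedral cones is polyhedral, and a bounded polyhedron is the convex hull of its finitely many vertices.

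Adding the two conditions in (4), as Li et al. also do, eliminates $h$ and $\rho$. Every fixed point therefore lies in
$$
\mathcal Y=\{(\pi,w)\in C_1\times C_2:\ A(\pi+w)\in\mathcal N_{C_1}(\pi)+\mathcal N_{C_2}(w)\}.
$$
Note that $(z,z)\in\mathcal Y$ if and only if $z\in\mathcal X$. An error bound is needed only on this set.

**Proposition 3.1 (Error Bound on $\mathcal Y$).** *There is a constant $\kappa$, depending only on $D_X,D_Y,\mu,\nu$, such that*
$$
\operatorname{dist}\Big(\frac{\pi+w}2,\mathcal X\Big)\le\kappa\,\|\pi-w\|\qquad\text{for all }(\pi,w)\in\mathcal Y.
$$

The idea is to cut $\mathcal Y$ according to the supports of $\pi$ and $w$ and the signs of $\pi-w$. A nearly feasible pair can then put only a little weight on the vertices with $\pi\ne w$.

Both ingredients have precedents. Splitting optimality conditions into finitely many polyhedra is the device of Robinson (1981) and Luo & Tseng (1992), and one could finish by applying the bound of Hoffman (1952) to each piece. Our vertex argument removes that last dependence. It is the folklore proof that a linear function on a polytope has weak sharp minima, in the terminology of Burke & Ferris (1993).

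### 3.1 Approximation Bound for the Fixed Points

It remains to control $\|\pi-w\|$. Let $\Omega$ be the difference between the largest and the smallest product of an entry of $D_X$ with an entry of $D_Y$.

**Lemma 3.2.** *Under (5), every $(\pi,w)\in\mathcal X_{\rm BAPG}$ satisfies $\|\pi-w\|\le\Omega/(\sigma\rho)$.*

The proof walks from an entry of $\pi$ to an entry of $w$, first along a row and then along a column. Since $\mathcal X_{\rm BAPG}\subset\mathcal Y$, the lemma and Proposition 3.1 immediately give Proposition 3.3 of Li et al. (2023).

**Theorem 3.3 (Approximation Bound).** *Under (5), for every $\rho>0$ and every $(\pi,w)\in\mathcal X_{\rm BAPG}$,*
$$
\|\pi-w\|\le\frac{\tau_1}{\rho},\qquad \operatorname{dist}\Big(\frac{\pi+w}2,\mathcal X\Big)\le\frac{\tau_2}{\rho},\qquad\text{where }\ \tau_1=\frac\Omega\sigma,\quad \tau_2=\frac{\kappa\Omega}\sigma .
$$

**Remark 3.4.** For KL-BAPG on unweighted adjacency matrices, $\sigma=1$ and $\Omega\le1$. Thus $\|\pi-w\|\le1/\rho$, whatever the sizes of the graphs. The original $\tau_1$ involves an unspecified linear regularity constant. We make no dimension-free claim for $\kappa$.

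### 3.2 Convergence Analysis

Each half-step of (3) contributes an asymmetric error:
$$
e_k^{\rm row}=D_h(\pi^{k+1},w^k)-D_h(w^k,\pi^{k+1}),\qquad e_k^{\rm col}=D_h(w^{k+1},\pi^{k+1})-D_h(\pi^{k+1},w^{k+1}).
$$

**Theorem 3.5 (Subsequence Convergence).** *Suppose that the partial sums of $\sum_k(e_k^{\rm row}+e_k^{\rm col})$ are bounded below, and let $(\pi,w)$ be a limit point of $\{(\pi^k,w^k)\}$.*

1. *If $\pi,w\in U$, then $(\pi,w)\in\mathcal X_{\rm BAPG}$.*
2. *For KL-BAPG, even if $\pi$ or $w$ has zero entries, the row half-step maps $w$ to $\pi$ and the column half-step maps $\pi$ to $w$.*

**Remark 3.6.** For quadratic $h$, both errors vanish and $U$ is the whole space, so the theorem is unconditional. In general, the condition $\pi,w\in U$ only says that (4) makes sense. Part 2 covers the entropic limit points at which it does not. Theorem 3.3 makes no claim about such boundary points, where Bregman methods are known to have spurious fixed points (Chen et al., 2024).

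## 4 A Periodic Orbit of KL-BAPG

Li et al. (2023) assume only that $\sum_k e_k^{\rm row}$ is bounded. The term $e_k^{\rm col}$ is lost in the proof of their Proposition 3.5, where $D_h(w^{k+1},\pi^{k+1})$ is replaced by $D_h(\pi^{k+1},w^{k+1})$. Both terms do appear in the increasing-penalty analysis of Zhang & Uribe (2026). The following example, which is not used in our proofs, shows that the second term cannot be dropped.

**Proposition 4.1.** *There are two finite metric spaces with uniform measures, a value $\rho>0$, and a periodic orbit of KL-BAPG with positive entries, such that $e_k^{\rm row}=0$ for every $k$ and no limit point belongs to $\mathcal X_{\rm BAPG}$.*

Appendix C uses symmetry to reduce KL-BAPG to a multiplicative weights update on three numbers. Such updates are known to cycle for large step sizes (Palaiopanos et al., 2017). We choose a cycle in which every row half-step exchanges two of the numbers, so that its asymmetric error is zero.

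## 5 Closing Remark

The approximation bound for BAPG follows from the row and column structure of its constraints and a count of weights on vertices. Subsequence convergence follows from the symmetry of the bilinear objective. We have not revisited the separate appendix theorem of Li et al. on convergence of the whole sequence for quadratic $h$, which the missing term does not affect. We also leave open whether KL-BAPG converges with no hypothesis on the asymmetric error when $\rho$ is fixed and sufficiently large.

## A Properties of the Fixed Points

**Proof of Proposition 3.1 — Error bound on $\mathcal Y$.** By (2), the cones $\mathcal N_{C_1}(\pi)$ and $\mathcal N_{C_2}(w)$ are polyhedral, depend only on the supports of $\pi$ and $w$, and grow when these supports shrink. Denote them by $K_1(\operatorname{supp}\pi)$ and $K_2(\operatorname{supp}w)$. For possible supports $S_1,S_2$ and a sign matrix $s\in\{\pm1\}^{n\times m}$, let $P$ be the set of $(\pi,w)\in C_1\times C_2$ with
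$$
\operatorname{supp}\pi\subset S_1,\qquad \operatorname{supp}w\subset S_2,\qquad A(\pi+w)\in K_1(S_1)+K_2(S_2),\qquad s\odot(\pi-w)\ge0 .
$$
Each of these finitely many sets is a polytope contained in $\mathcal Y$. Every pair in $\mathcal Y$ lies in the one given by its own supports and signs. Call a vertex $(\pi,w)$ *off-diagonal* if $\pi\ne w$. There are finitely many vertices in all, so some $\delta>0$ satisfies $\|\pi-w\|\ge\delta$ at every off-diagonal vertex of every $P$.

Now write a pair $(\pi,w)\in P$ as a convex combination of the vertices of $P$, and let $t$ be the total weight of the off-diagonal ones. On $P$, the function $\|\pi-w\|=\langle s,\pi-w\rangle$ is linear, so
$$
\|\pi-w\|\ge t\delta .
$$
If $t<1$, the weighted average of the remaining vertices is a point $(z,z)\in P\subset\mathcal Y$, and hence $z\in\mathcal X$. If $t=1$, take any $z\in\mathcal X$. In both cases $\frac{\pi+w}2=(1-t)z+ty$ for some $y\in\Delta$. Therefore
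$$
\Big\|\frac{\pi+w}2-z\Big\|=t\|y-z\|\le2t\le\frac2\delta\|\pi-w\|,
$$
and we may take $\kappa=2/\delta$. ∎

**Proof of Lemma 3.2 — Infeasibility bound.** For $x\in\Delta$, each entry of $Ax$ is an average of the products that define $\Omega$. Any two entries of $Ax$ thus differ by at most $\Omega$.

Suppose that $\pi_{ij}>0$ and $w_{i'j'}>0$. Applying (2) to (4) at the corner $(i,j')$ gives
$$
g_{ij}-g_{ij'}\le(Aw)_{ij}-(Aw)_{ij'}\le\Omega,\qquad g_{ij'}-g_{i'j'}\le(A\pi)_{i'j'}-(A\pi)_{ij'}\le\Omega .
$$
Hence $g_{ij}-g_{i'j'}\le2\Omega$. The positive and negative parts of $\pi-w$ each have mass $\frac12\|\pi-w\|$, and they are supported in $\operatorname{supp}\pi$ and $\operatorname{supp}w$ respectively. Together with (5), this yields
$$
\rho\sigma\|\pi-w\|^2\le\langle g,\pi-w\rangle\le\tfrac12\|\pi-w\|\Big(\max_{\operatorname{supp}\pi}g-\min_{\operatorname{supp}w}g\Big)\le\Omega\|\pi-w\|. \qquad ∎
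$$

## B Convergence of BAPG

**Proof of Theorem 3.5 — Subsequence convergence.** For $k\ge1$, let $\varepsilon_k=F(\pi^k,w^k)-F(\pi^{k+1},w^k)\ge0$ be the gain of the row half-step. The column half-step gives $F(w^{k+1},\pi^{k+1})\le F(w^k,\pi^{k+1})$. Since $A$ is self-adjoint, exchanging the arguments of $F$ changes only its Bregman term. Exchanging them on both sides, we obtain
$$
F(\pi^{k+1},w^{k+1})+\rho e_k^{\rm col}\le F(\pi^{k+1},w^k)-\rho e_k^{\rm row}=F(\pi^k,w^k)-\varepsilon_k-\rho e_k^{\rm row}.
$$
Sum over $k$. The values of $F$ are bounded below, because $D_h\ge0$ and $\Delta$ is bounded. The hypothesis then gives $\sum_k\varepsilon_k<\infty$, so $\varepsilon_k\to0$.

*Part 1.* By (3),
$$
F(\pi^k,w^k)\le F(x,w^k)+\varepsilon_k\quad(x\in C_1),\qquad F(w^k,\pi^k)\le F(y,\pi^k)\quad(y\in C_2).
$$
Pass to the limit along a subsequence converging to $(\pi,w)$, using the continuity of $h$ and $\nabla h$ on $U$. We find that $\pi$ minimizes $F(\cdot,w)$ over $C_1$ and that $w$ minimizes $F(\cdot,\pi)$ over $C_2$. The optimality conditions of these two problems are (4).

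*Part 2.* The entropy is $1$-strongly convex on $\Delta$, so $\frac\rho2\|\pi^{k+1}-\pi^k\|^2\le\varepsilon_k$. Thus $\pi^{k+1}\to\pi$ along the same subsequence. The explicit half-steps give $w^k\ge\theta\pi^k$ and $\pi^{k+1}\ge\theta w^k$ entrywise, where $\theta=e^{-\Omega/\rho}\min_{i,j}\{\mu_i,\nu_j\}>0$. Hence $\pi$ and $w$ have the same support, and neither has a zero row or column. The explicit half-steps are continuous at such matrices, so we may pass to the limit in $\pi^k\mapsto w^k\mapsto\pi^{k+1}$. ∎

## C Details of the Periodic Orbit

**Proof of Proposition 4.1.** *Parameters.* Put $b=\frac15$ and $a=\frac45-c$, where $c\in(0,\frac15)$ solves
$$
(a-b)\log\frac{b^2}{ac}=(b-c)\log\frac ac .\tag{6}
$$
Such a $c$ exists: the left side minus the right side is negative at $c=\frac15$, and equals $\frac25\log\frac1c+O(1)$ as $c\to0$. Define $\beta,\gamma$ by
$$
\beta-\gamma=\frac{\log(a/c)}{a-b}>0,\qquad \beta+\gamma=\frac{12\log(a/c)}{5(a-c)}>0 .
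$$
Let $J_d$ be the $d\times d$ all-ones matrix and $R=J_2-I_2$. Take uniform marginals and
$$
D_X=\beta J_{10}-(\beta I_2+\gamma R)\otimes I_5,\qquad D_Y=I_{10},\qquad\rho=\tfrac1{30}.
$$
Then $D_X$ is a metric on five pairs of points, with distance $\beta-\gamma<2\beta$ within a pair and $\beta$ between pairs. We make $D_Y$ a metric at the end.

*Reduction to three numbers.* Let $Z$ be the adjacency matrix of the $5$-cycle. For a positive probability vector $x\in\mathbb R^3$, define
$$
E(x)=\frac{x_1}{30}\,I_2\otimes(J_5-Z)+\frac{x_2}{30}\,R\otimes(J_5-Z)+\frac{x_3}{40}\,J_2\otimes Z .
$$
The supports of the three terms partition the entries, and each term has constant row and column sums. Thus $E(x)\in C_1\cap C_2$ and $D_h(E(x),E(y))=\sum_i x_i\log(x_i/y_i)$. On the three supports, the entries of $AE(x)/\rho$ are respectively
$$
3\beta-(\beta x_1+\gamma x_2),\qquad 3\beta-(\gamma x_1+\beta x_2),\qquad 3\beta-\tfrac34(\beta+\gamma)x_3 .
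$$
Either half-step therefore sends $E(x)$ to the same matrix $E(x')$. In the coordinates $u=\log(x_1/x_2)$ and $v=\log(x_1x_2/x_3^2)$, which determine $x$, the update is
$$
u'-u=-(\beta-\gamma)(x_1-x_2),\qquad v'-v=(\beta+\gamma)\big(\tfrac52x_3-1\big).
$$

*The orbit.* At $x=(a,b,c)$, these increments are $\log(c/a)$ and $3\log(c/a)$, so $x'=(c,b,a)$. At $x=(c,b,a)$, they are $\log\frac{b^2}{ac}$, by (6), and $3\log(a/c)$, so $x'=(b,a,c)$. The update commutes with exchanging $x_1$ and $x_2$. Starting from $w^0=E(a,b,c)$, we obtain
$$
\underbrace{(a,b,c)}_{w^0}\mapsto\underbrace{(c,b,a)}_{\pi^1}\mapsto\underbrace{(b,a,c)}_{w^1}\mapsto\underbrace{(b,c,a)}_{\pi^2}\mapsto\underbrace{(a,b,c)}_{w^2}.
$$
Each step $w^k\mapsto\pi^{k+1}$ transposes two coordinates, so $e_k^{\rm row}=0$. The limit points are $(\pi^1,w^1)$ and $(\pi^2,w^2)$. Neither satisfies (4), because the unique minimizer of the convex function $F(\cdot,w^k)$ over $C_1$ is $\pi^{k+1}\ne\pi^k$.

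*Making $D_Y$ a metric.* Replace $E(x)$ by $E(x)\otimes\frac13\mathbf 1_3^T$, keep the marginals uniform, and take
$$
D_Y=J_{30}+I_{10}\otimes(J_3-2I_3),\qquad \rho=\tfrac1{90}.
$$
This $D_Y$ has zero diagonal and off-diagonal entries in $\{1,2\}$, so it is a metric. Since $\mathbf 1_3^T(J_3-2I_3)=\mathbf 1_3^T$ and $D_X$ has constant row sums, the three exponents above change only by a common constant. The orbit is unchanged. ∎
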